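\documentclass[a4paper]{article}

\usepackage[english]{babel}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,top=3cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\DeclareMathOperator{\PG}{PG}
\DeclareMathOperator{\AG}{AG}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\codim}{codim}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cB}{\mathcal{B}}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{remark}[definition]{Remark}
\newtheorem{example}[definition]{Example}

\title{Covering by intersecting families in projective and affine spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
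In this article, we study how many intersecting families are needed to cover a finite set of $k$-spaces in which at most $\nu$ elements are pairwise disjoint. For real lines, Pach, Tardos and T\'oth proved the bound $\nu^2$ in the projective case and $\nu^3$ in the affine case, and they showed that there is no bound for affine planes. We prove that $O(\nu^{(k+1)^2})$ families suffice for projective $k$-spaces over every field, and that the best exponent valid for all fields has order $k^2$. For affine lines, we lower the bound to $2\nu^2$, and we show that $2$ is the best exponent valid for all fields. The matching examples lie in finite geometries. In characteristic zero, we show that the exponent for projective $k$-spaces is at least of order $\sqrt{k}$.
\end{abstract}

\section{Introduction}

\emph{We first indicate which methods are taken from earlier work. Lemma \ref{sampling} is a form of the container argument of Kleitman and Winston \cite{KW}. Combining it with random sampling is standard, see Mubayi and Verstraete \cite{MV} and, for lines, Tomon \cite{Tomon}. The superposition of random copies in Example \ref{ex2} is an idea of Alon and R\"odl \cite{AR}. Lemma \ref{branching} is a version for varieties of the branching argument of Erd\H{o}s and Lov\'asz \cite{EL}; a version for subspaces over a finite field is \cite[Lemma 4.5]{Dhaeseleer}. The sources for the Appendix are given there.}\\

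A family of sets is \emph{intersecting} if every two of its elements meet. Erd\H{o}s, Ko and Rado \cite{EKR} determined the size of the largest intersecting families of $k$-subsets, and Frankl and Wilson \cite{FW} solved the corresponding problem for the $k$-spaces of $\PG(n,q)$. In this article, we start from an arbitrary set of $k$-spaces and divide it into as few intersecting families as possible. We write $\PG(n,K)$ and $\AG(n,K)$ for the projective and affine space of dimension $n$ over a field $K$.

\begin{definition}
Let $\cS$ be a finite non-empty set of $k$-spaces in $\PG(n,K)$ or in $\AG(n,K)$. We denote by $\nu(\cS)$ the largest number of pairwise disjoint elements of $\cS$, by $\alpha(\cS)$ the size of the largest intersecting family in $\cS$, and by $\chi(\cS)$ the smallest number of intersecting families with union $\cS$.
\end{definition}

Note that $\chi(\cS)\geq\nu(\cS)$ and $\chi(\cS)\geq|\cS|/\alpha(\cS)$. The numbers $\nu(\cS)$ and $\chi(\cS)$ are the clique number and the chromatic number of the \emph{disjointness graph} of $\cS$. In $\PG(n,q)$, the point-pencils on the points of a maximal set of pairwise disjoint elements cover $\cS$, and so $\chi(\cS)\leq(q^k+\dots+q+1)\nu(\cS)$. The problem is to bound $\chi(\cS)$ in terms of $\nu(\cS)$ and $k$ alone. Pach, Tardos and T\'oth obtained the following two results.

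\begin{theorem}{\textbf{\cite[Theorem 2]{PTT}}}\label{PTT1}
Let $\cS$ be a finite set of lines.
\begin{itemize}
\item[(i)] In $\AG(n,\mathbb{R})$, we have $\chi(\cS)\leq\nu(\cS)^3$.
\item[(ii)] In $\PG(n,\mathbb{R})$, we have $\chi(\cS)\leq\nu(\cS)^2$.
\end{itemize}
\end{theorem}

\begin{theorem}{\textbf{\cite[Theorem 12]{PTT}}}\label{PTT2}
There are finite sets $\cS$ of planes in $\AG(4,\mathbb{R})$ with $\nu(\cS)=2$ and with $\chi(\cS)$ arbitrarily large.
\end{theorem}

They left the best bounds for lines open, and expected that those of Theorem \ref{PTT1} are not optimal. Their best projective example has $\chi=2\nu-1$. Later, Tomon \cite{Tomon} found $N$ lines in $\AG(3,\mathbb{R})$ with $\alpha=2$ and $\nu=O(N^{14/15})$. Theorem \ref{PTT2} relies on parallelism, and so it leaves open what happens for projective $k$-spaces with $k\geq2$. To describe the answer, we use the following exponent.

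\begin{definition}
Let $e_K(k)$ be the infimum of the numbers $e$ for which there is a constant $C$ such that $\chi(\cS)\leq C\nu(\cS)^e$, for all $n$ and all finite sets $\cS$ of $k$-spaces in $\PG(n,K)$.
\end{definition}

All our examples are obtained by choosing random vertices in a graph. To bound $\nu$, we will use the following lemma.

\begin{lemma}\label{sampling}
Consider a graph, possibly with loops, on a finite set $\Omega$, and let $0<\beta,\delta<1$. Suppose that every $\cB\subseteq\Omega$ with $|\cB|\geq\beta|\Omega|$ contains a vertex with at least $\delta|\cB|$ neighbours in $\cB$. Let $s\leq\tau$ be integers with $\delta^{-1}\ln(1/\beta)<s\leq\beta|\Omega|$. Then $\tau$ independent uniformly random vertices are pairwise non-adjacent with probability at most $2^\tau(2\beta)^{\tau-s}$. In particular, the probability that some $\tau$ out of $N$ such vertices are pairwise non-adjacent is at most
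\begin{align}\label{union}
\left(\frac{4\mathrm{e}\beta N}{\tau}\right)^{\tau}(2\beta)^{-s}.
\end{align}
\end{lemma}
\begin{proof}
For every $\cB$ as in the statement, fix a vertex $v(\cB)$ with the given property. For $I\subseteq\Omega$, run the following procedure, starting with $\cB=\Omega$. As long as $|\cB|\geq\beta|\Omega|$, delete $v=v(\cB)$ from $\cB$, and if $v\in I$, mark $v$ and delete its neighbours as well. Let $\cB(I)$ be the final set. Every marking multiplies $|\cB|$ by at most $1-\delta$, so at most $s$ vertices are marked.

Suppose that $x_1,\dots,x_\tau$ are pairwise non-adjacent, and let $I=\{x_1,\dots,x_\tau\}$. Every element of $I$ is marked or lies in $\cB(I)$. Choose a set $J$ of $s$ indices such that $I_J=\{x_j\mid j\in J\}$ contains the marked vertices. The procedure runs in the same way for $I_J$ as for $I$. Hence, all $x_i$ with $i\notin J$ lie in $I_J\cup\cB(I_J)$. This set has at most $2\beta|\Omega|$ elements and depends only on the $x_j$ with $j\in J$. The first bound follows since there are at most $2^\tau$ choices for $J$, and the second since $\binom{N}{\tau}\leq(\mathrm{e}N/\tau)^\tau$.
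\end{proof}

In Section \ref{secproj} and Section \ref{secaff}, we give examples in $\PG(n,K)$ and $\AG(n,K)$ for which $\chi$ is much larger than $\nu$. In Section \ref{seccover}, we prove the main results. For every field $K$, we have $e_K(k)\leq(k+1)^2$. If $K$ contains the algebraic closure $\overline{\F}_p$ of a finite field, then this is the correct order:
\[
\left\lfloor\frac{k+1}{12}\right\rfloor^2\leq e_K(k)\leq(k+1)^2\qquad\text{for }k\geq107.
\]
For lines in $\AG(n,K)$, we prove that $\chi\leq2\nu^2$, which confirms that Theorem \ref{PTT1}(i) is not optimal. If $K$ contains $\overline{\F}_p$, then the exponent $2$ cannot be lowered, for affine or for projective lines. In characteristic zero, we prove that $e_K(k)\geq(\sqrt{k}-5)/12$, but we do not determine the order of $e_K(k)$, nor the best exponent for lines. Section \ref{secconseq} contains consequences for $t$-intersecting families and for the Ramsey problem. The counting result behind the quadratic lower bound is proved in the Appendix. Throughout, implied constants depend only on $k$.

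\section{Two examples in $\PG(n,K)$}\label{secproj}

The \emph{graph} of a $(k+1)\times(k+1)$ matrix $A$ is the $k$-space $\{(u,Au)\mid u\in K^{k+1}\}$ of $\PG(2k+1,K)$. The graphs of $A$ and $B$ meet if and only if $A-B$ is singular.

A point-pencil contains a proportion of about $q^{-(k+1)}$ of the $k$-spaces of $\PG(2k+1,q)$, so a large random set of these $k$-spaces contains large intersecting families. In the first example, we avoid this. Whether two elements meet is decided over $\F_q$, but the place where they meet depends on parameters from a much larger field.

\begin{example}\label{ex1}
Let $m\geq9$, $a=6m$ and $N=q^{m^2}$. Let $\Omega$ be the set of $a\times a$ matrices $X$ over $\F_q$ for which $X$ and $I-X^2$ are invertible. Let $z_1,\dots,z_N$ be the elements of $\F_N$, and choose $X_1,\dots,X_N\in\Omega$ independently and uniformly at random. Let $\pi_i$ be the graph of $\Phi(X_i,z_i)$, where
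\[
\Phi(X,z)=\begin{pmatrix}X&z(X+I)\\ z(X-I)&z^2X\end{pmatrix}.
\]
Let $\cS=\{\pi_1,\dots,\pi_N\}$.
\end{example}

\begin{lemma}\label{lemex1}
Let $q$ be large in terms of $m$. With positive probability, the set $\cS$ of Example \ref{ex1} consists of $q^{m^2}$ subspaces of dimension $12m-1$, and satisfies
\[
\alpha(\cS)\leq\binom{12m}{6m}\qquad\text{and}\qquad\nu(\cS)=O(q\ln q).
\]
\end{lemma}
\begin{proof}
We first determine when two elements meet. Let $z\neq z'$, and for a vector $(u,v)$, put $x=u+zv$ and $y=u+z'v$. This substitution is invertible, with $(z-z')v=x-y$ and $(z-z')u=zy-z'x$. It gives
\[
\bigl(\Phi(X,z)-\Phi(Y,z')\bigr)\begin{pmatrix}u\\ v\end{pmatrix}
=\begin{pmatrix}(Xx-y)-(Yy-x)\\ z(Xx-y)-z'(Yy-x)\end{pmatrix}.
\]
This vector is zero if and only if $Xx=y$ and $Yy=x$. Call $X,Y\in\Omega$ adjacent if $\det(I-XY)=0$. This relation is symmetric and has no loops. We find, for $i\neq j$, that $\pi_i$ and $\pi_j$ meet if and only if $X_i$ and $X_j$ are adjacent. If $\pi_i=\pi_j$, then $X_i=X_j$ would have a loop. Hence, $|\cS|=N$.

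For the bound on $\alpha(\cS)$, we use the rank argument of Lov\'asz \cite{Lovasz}. The matrix $I-XY$ is the product of the $a\times2a$ matrix $\begin{pmatrix}I&-X\end{pmatrix}$ and a $2a\times a$ matrix depending only on $Y$. By the Cauchy--Binet formula, the matrix with entries $\det(I-X_iX_j)$ has rank at most $\binom{2a}{a}$. An intersecting family gives a diagonal submatrix with non-zero diagonal entries, and so $\alpha(\cS)\leq\binom{2a}{a}$.

Now we bound $\nu(\cS)$. The non-zero polynomial $\det(X)\det(I-X^2)$ has degree $3a$, so $|\Omega|\geq(1-3a/q)q^{a^2}\geq q^{a^2}/2$. Let $\beta=2q^{-m^2}$, and let $\cB\subseteq\Omega$ with $|\cB|\geq\beta|\Omega|\geq q^{a^2-m^2}$. By Lemma \ref{singular}, all but fewer than $q^{a^2-m^2}$ matrices have a singular difference with at least $|\cB|/(12q)$ elements of $\cB$. In particular, this holds for $X^{-1}$, for some $X\in\cB$. Since $X^{-1}-Y$ is singular if and only if $I-XY$ is singular, $X$ has at least $|\cB|/(12q)$ neighbours in $\cB$.

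Hence, Lemma \ref{sampling} applies with $\delta=1/(12q)$, $s=\lceil12m^2q\ln q\rceil$ and $\tau=3m^2s$. Since $\tau\geq q$, the number in (\ref{union}) is at most
\[
(8\mathrm{e}/q)^{\tau}q^{m^2s}\leq q^{-\tau/2+m^2s}<1.
\]
So, with positive probability, $\nu(\cS)<\tau$.
\end{proof}

The second example is defined over the integers.

\begin{example}\label{ex2}
Suppose that $K$ has characteristic zero. Let $r\geq2$, let $M$ be a positive integer, and put $L=M^r$ and $N=L^{r-1}$. Let $\Omega$ be the set of all $x=(x^0,x^1,x^2,x^3)$ with
\[
x^0\in\{1,\dots,M\}^r,\qquad x^1,x^2\in\{1,\dots,LM\}^r,\qquad x^3\in\{1,\dots,L^2M\}^r.
\]
For $x\in\Omega$ and an integer $z$, consider the square matrix of size $2r+1$
\[
\Psi(x,z)=\begin{pmatrix}0&(x^0,x^1)\\ (x^3,x^2)^{\top}&zI_{2r}\end{pmatrix}.
\]
Choose $x_{i,c}\in\Omega$, for $1\leq i\leq N$ and $1\leq c\leq2r$, independently and uniformly at random. Let $\pi_i$ be the graph of the block diagonal matrix with blocks $\Psi(x_{i,1},i),\dots,\Psi(x_{i,2r},i)$. Let $\cS=\{\pi_1,\dots,\pi_N\}$.
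\end{example}

\begin{lemma}\label{lemex2}
Let $M$ be large in terms of $r$. With positive probability, the set $\cS$ of Example \ref{ex2} consists of $L^{r-1}$ subspaces of dimension $2r(2r+1)-1$, and satisfies
\[
\alpha(\cS)=O(1)\qquad\text{and}\qquad\nu(\cS)=O(L^6\ln L).
\]
\end{lemma}
\begin{proof}
The spaces $\pi_i$ are clearly distinct. Let $Q(x)=x^0\cdot x^3+x^1\cdot x^2$, and call $x,y\in\Omega$ adjacent if $Q(x-y)=0$. We have
\[
\det\bigl(\Psi(x,i)-\Psi(y,j)\bigr)=-(i-j)^{2r-1}Q(x-y).
\]
Hence, for $i\neq j$, the spaces $\pi_i$ and $\pi_j$ meet if and only if $x_{i,c}$ and $x_{j,c}$ are adjacent for some $c$. Note that $|\Omega|=L^{4r+4}$.

We start with $\nu(\cS)$. Let $B$ and $C$ be $r\times r$ matrices with entries in $\{1,\dots,L\}$, and let $A$ be a skew-symmetric $r\times r$ matrix whose entries above the diagonal lie in $\{1,\dots,L^2\}$. We choose all these entries independently and uniformly at random. The form $Q$ vanishes on the lattice
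\[
\Lambda=\{(u,\,Bu,\,Cu,\,(A-B^{\top}C)u)\mid u\in\mathbb{Z}^r\}.
\]
The coset of $x\in\Omega$ is determined by $x^1-Bx^0$, $x^2-Cx^0$ and $x^3-(A-B^{\top}C)x^0$. The entries of these vectors are $O(LM)$, $O(LM)$ and $O(L^2M)$, respectively. So $\Omega$ meets at most $\gamma|\Omega|/L$ cosets, where $\gamma\geq1$ depends only on $r$. Let $\beta=2\gamma/L$, and let $\cB\subseteq\Omega$ with $|\cB|\geq\beta|\Omega|$. By the Cauchy--Schwarz inequality, the number of ordered pairs of distinct elements of $\cB$ with difference in $\Lambda$ is at least $|\cB|^2L/(\gamma|\Omega|)-|\cB|\geq|\cB|$. All these pairs are adjacent.

On the other hand, a fixed vector $y\neq0$ lies in $\Lambda$ with probability at most $L^{2-4r}$. Indeed, we may suppose that $y^0_i\neq0$ for some $i$. Once all other entries are chosen, the condition $y\in\Lambda$ determines column $i$ of $B$, column $i$ of $C$, and then the $r-1$ entries $A_{ji}$ with $j\neq i$. Taking expectations, we find that $\cB$ contains at least $L^{4r-2}|\cB|$ ordered adjacent pairs. So some vertex of $\cB$ has at least $L^{4r-2}\geq L^{-6}|\cB|$ neighbours in $\cB$.

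We apply Lemma \ref{sampling} for each $c$, with $\delta=L^{-6}$, $s=\lceil L^6\ln L\rceil$ and $\tau=2s$. By independence, the probability that $\cS$ has $2s$ pairwise disjoint elements is at most
\[
N^{2s}(8\beta)^{2rs}=\bigl((16\gamma)^{2r}L^{-2}\bigr)^s,
\]
which tends to zero as $M$ grows.

Now we bound $\alpha(\cS)$. The affine hull of pairwise adjacent vertices is a coset of a subspace of $\mathbb{Q}^{4r}$ on which $Q$ vanishes. It has dimension at most $2r$, so it is spanned by at most $2r+1$ of the vertices. Consider the points of such a coset with a given value of $x^0$. The form $x^1\cdot x^2$ vanishes on their differences. Hence, their parts $(x^1,x^2)$ lie in an affine subspace of $\mathbb{Q}^{2r}$ of dimension at most $r$, which contains at most $(LM)^r$ of the $(LM)^{2r}$ possible values. So the coset contains a proportion of at most $L^{-r}$ of $\Omega$.

Let $w=r(2r+1)+1$. For fixed $c$, it follows that some $w$ of the vertices $x_{i,c}$ are pairwise adjacent with probability at most
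\[
N^w\,2^w\,L^{-r(w-2r-1)}=2^w/L.
\]
With probability tending to one, this happens for no $c$. In that case, colour every pair in an intersecting family of $\cS$ by a value of $c$ for which it is adjacent. There is no monochromatic set of size $w$, and so Ramsey's theorem bounds $\alpha(\cS)$ in terms of $r$.
\end{proof}

\section{An example in $\AG(n,K)$}\label{secaff}

In view of Theorem \ref{PTT2}, we only consider lines in the affine case. We use lines of a Hermitian surface. It is well known that these have more intersections than is possible in characteristic zero, see \cite{Kollar}.

\begin{example}\label{ex3}
Suppose that $K$ contains $\overline{\F}_p$. Let $q$ be a power of $p$, let $N=\lfloor q^2\ln^2q\rfloor$, and let
\[
\Omega=\left\{\begin{pmatrix}a&b\\ b^q&c\end{pmatrix}\;\middle|\;a,c\in\F_q,\ b\in\F_{q^2}\right\}.
\]
Choose $X_1,\dots,X_N\in\Omega$ independently and uniformly at random, and let $\cS$ be the set of their graphs in $\PG(3,K)$. As plane at infinity, take a plane that contains no element of $\cS$ and no intersection point of two distinct elements of $\cS$. In this way, $\cS$ is also a set of lines in $\AG(3,K)$, with the same intersecting pairs.
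\end{example}

\begin{lemma}\label{lemex3}
Let $q$ be large. With positive probability, the set $\cS$ of Example \ref{ex3} satisfies
\[
\chi(\cS)\geq\tfrac16\lfloor q^2\ln^2q\rfloor\qquad\text{and}\qquad\nu(\cS)\leq100\,q\ln^2q.
\]
\end{lemma}
\begin{proof}
The determinant $ac-b^{q+1}$ is an elliptic quadratic form on the $4$-dimensional $\F_q$-vector space $\Omega$. So it vanishes on exactly $q^2+1$ vector lines and on no vector plane. We call the translates of these vector lines \emph{singular lines}. Call $X,Y\in\Omega$ adjacent if $\det(X-Y)=0$, that is, if their graphs meet.

The form vanishes on the span of the differences of pairwise adjacent vertices. Hence, such vertices lie on one singular line. The probability that some singular line contains $X_i$ for seven indices $i$ is at most $(q^2+1)q^3N^7q^{-21}$, which tends to zero. If this does not happen, then $\chi(\cS)\geq N/6$.

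Let $\cB\subseteq\Omega$ with $|\cB|\geq2q^3$. Each of the $q^2+1$ parallel classes of singular lines partitions $\Omega$ into $q^3$ parts, and so it gives at least $|\cB|^2/q^3-|\cB|\geq|\cB|^2/(2q^3)$ ordered pairs of distinct adjacent vertices of $\cB$. Different classes give different pairs. Hence, Lemma \ref{sampling} applies with $\beta=2/q$, $\delta=1/(2q)$, $s=\lceil2q\ln q\rceil$ and $\tau=\lceil100\,q\ln^2q\rceil$. The number in (\ref{union}) is at most $(8\mathrm{e}/100)^\tau q^s\leq\mathrm{e}^{-\tau}q^s$, which also tends to zero.
\end{proof}

\section{Covering results}\label{seccover}

We now prove the upper bounds, and compare them with the examples. Note that $\nu$, $\alpha$ and $\chi$ do not change when the field is extended.

\subsection{Covering result in $\PG(n,K)$}

Suppose first that $K$ is algebraically closed. Let $\mathcal{G}$ be the Grassmann variety of the $k$-spaces of $\PG(2k+1,K)$, in its Pl\"ucker embedding. It is irreducible of dimension $(k+1)^2$, and its degree is
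\[
D_k=\bigl((k+1)^2\bigr)!\,\prod_{i=0}^{k}\frac{i!}{(k+1+i)!}.
\]
The $k$-spaces that meet a given $k$-space $\pi$ form the intersection of $\mathcal{G}$ with a hyperplane $H_\pi$. We use the following form of B\'ezout's theorem \cite[Theorems I.7.2 and I.7.7]{Hartshorne}. If $\mathcal{X}$ is an irreducible projective variety of dimension $d\geq1$, and $H$ is a hyperplane not containing $\mathcal{X}$, then the irreducible components of $\mathcal{X}\cap H$ have dimension $d-1$, and the sum of their degrees is at most $\deg\mathcal{X}$.

\begin{lemma}\label{branching}
Let $\mathcal{X}$ be an irreducible closed subvariety of $\mathcal{G}$ of dimension $d$, and let $\nu\geq1$. Then every finite set $\cS\subseteq\mathcal{X}$ with at most $\nu$ pairwise disjoint elements is the union of at most $\nu^d\deg\mathcal{X}$ intersecting families.
\end{lemma}
\begin{proof}
We use induction on $d$. For $d=0$, we have $|\cS|\leq1$. Let $d\geq1$, and let $\cS'$ be the set of all $\pi\in\cS$ with $\mathcal{X}\nsubseteq H_\pi$. An element of $\cS\setminus\cS'$ meets all elements of $\cS$, so it can be added to any intersecting family in $\cS$. If $\cS'$ is empty, one family is enough. Otherwise, it is sufficient to cover $\cS'$.

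Let $\{\pi_1,\dots,\pi_j\}$, $j\leq\nu$, be a maximal set of pairwise disjoint elements of $\cS'$. Every element of $\cS'$ meets some $\pi_i$, and so it lies in a component of some $\mathcal{X}\cap H_{\pi_i}$. All these components have dimension $d-1$, and their total degree is at most $\nu\deg\mathcal{X}$. The lemma follows by applying the induction hypothesis to each of them.
\end{proof}

\begin{theorem}\label{mainproj}
Let $K$ be a field and $k\geq1$. Every finite set $\cS$ of $k$-spaces in $\PG(n,K)$ satisfies
\[
\chi(\cS)\leq D_k\,\nu(\cS)^{(k+1)^2}.
\]
Moreover, the following lower bounds hold.
\begin{itemize}
\item[(i)] If $K$ contains $\overline{\F}_p$ and $k\geq107$, then $e_K(k)\geq\lfloor(k+1)/12\rfloor^2$.
\item[(ii)] If $K$ has characteristic zero, then $e_K(k)\geq(\sqrt{k}-5)/12$.
\end{itemize}
\end{theorem}
\begin{proof}
For the upper bound, we may suppose that $K$ is algebraically closed. If $n\leq2k$, then $\cS$ is intersecting. If $n>2k+1$, then the finitely many proper subspaces $\langle\pi,\pi'\rangle$, with $\pi,\pi'\in\cS$, do not cover $\PG(n,K)$. The projection from a point outside all of them preserves the dimensions of the elements of $\cS$ and of their pairwise intersections. Hence, we may suppose that $n=2k+1$, and we apply Lemma \ref{branching} with $\mathcal{X}=\mathcal{G}$.

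For the lower bounds, we first note that every finite set of $k$-spaces gives a set of $(k+1)$-spaces with the same intersecting pairs. For this, add one new basis vector to the underlying vector space for each element, and join every element with its own new point. So $e_K(k)$ is non-decreasing in $k$.

For (i), let $m=\lfloor(k+1)/12\rfloor\geq9$, and let $q$ run through the powers of $p$. Lemma \ref{lemex1} gives sets of $(12m-1)$-spaces with $\chi\geq q^{m^2}/\binom{12m}{6m}$ and $\nu=O(q\ln q)$. Hence, $e_K(k)\geq m^2$.

For (ii), we may suppose that $k>25$. Let $r\geq2$ be the largest integer with $2r(2r+1)\leq k+1$. Lemma \ref{lemex2} gives sets with $\chi$ at least a constant times $L^{r-1}$ and with $\nu=O(L^6\ln L)$, for arbitrarily large $L$. Hence, $e_K(k)\geq(r-1)/6$. By the choice of $r$, we have $2r+3>\sqrt{k}$, which proves (ii).
\end{proof}

\begin{remark}
Example \ref{ex1} lies in a finite projective space. So the best exponent in a bound for $k$-spaces of $\PG(n,q)$, with a constant independent of $q$, has order $k^2$. This remains true if the characteristic is fixed.
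\end{remark}

\subsection{Covering result in $\AG(n,K)$}

In an affine space, coplanar lines need not meet. In \cite{PTT}, the parallel classes are separated after a projective covering has been found, which costs a factor $\nu$. We choose the covering and the parallel classes at the same time.

\begin{lemma}\label{oneline}
Let $\cS$ be a finite set of lines in $\AG(n,K)$, and suppose that $\ell\in\cS$ meets all elements of $\cS$. Then $\chi(\cS)\leq2\nu(\cS)$.
\end{lemma}
\begin{proof}
We may suppose that $\cS\neq\{\ell\}$. Every other line of $\cS$ meets $\ell$ in one point, its \emph{foot}, and lies in one plane through $\ell$. Let $\sigma_1,\dots,\sigma_j$ be the planes that occur. For $i=1,\dots,j$ in turn, we define two sets of lines $\mathcal{M}_i\subseteq\mathcal{R}_i$. The set $\mathcal{R}_i$ consists of the lines of $\cS\setminus\{\ell\}$ in $\sigma_i$ whose foot is not the foot of a line in $\mathcal{M}_1\cup\dots\cup\mathcal{M}_{i-1}$. The set $\mathcal{M}_i$ is a largest set of parallel lines in $\mathcal{R}_i$, and it is empty if $\mathcal{R}_i$ is empty.

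Let $\mathcal{M}$ be the union of the sets $\mathcal{M}_i$. Two lines of $\mathcal{M}$ in the same plane $\sigma_i$ are parallel. Two lines of $\mathcal{M}$ in different planes can only meet on $\ell$, but they have different feet. Hence, the lines of $\mathcal{M}$ are pairwise disjoint, and $|\mathcal{M}|\leq\nu(\cS)$.

We can divide $\mathcal{R}_i$ into $|\mathcal{M}_i|$ sets, each containing at most one line of every direction. These sets are intersecting, since they lie in a plane. Every line of $\cS$ that belongs to no $\mathcal{R}_i$, including $\ell$, passes through the foot of a line of $\mathcal{M}$. So these lines are covered by $|\mathcal{M}|$ point-pencils. In total, we have used at most $2|\mathcal{M}|$ families.
\end{proof}

\begin{theorem}\label{mainaff}
Let $K$ be a field. Every finite set $\cS$ of lines in $\AG(n,K)$ or in $\PG(n,K)$ satisfies
\[
\chi(\cS)\leq2\nu(\cS)^2.
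\]
If $K$ contains $\overline{\F}_p$, then both $\AG(3,K)$ and $\PG(3,K)$ contain sets of lines with $\nu$ arbitrarily large and $\chi\geq c\,\nu^2/\ln^2\nu$, where $c>0$ is an absolute constant. In particular, $e_K(1)=2$ for these fields.
\end{theorem}
\begin{proof}
In the affine case, take a maximal set of pairwise disjoint lines of $\cS$. Every line of $\cS$ meets one of them. For each of these at most $\nu(\cS)$ lines, we apply Lemma \ref{oneline} to the elements of $\cS$ that meet it. The projective case reduces to the affine one: extend $K$ to an infinite field, and choose a hyperplane at infinity that contains no element of $\cS$ and none of the intersection points.

The sets of Lemma \ref{lemex3} have $\chi\to\infty$ as $q\to\infty$, and hence $\nu\to\infty$ by the upper bound. Since $\nu\leq100\,q\ln^2q$, we have $\nu^2/\ln^2\nu=O(q^2\ln^2q)=O(\chi)$.
\end{proof}

\section{Results on $t$-intersecting families and the Ramsey problem}\label{secconseq}

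A set of subspaces is \emph{$t$-intersecting} if every two of its elements have at least a $t$-space in common. Let $\chi_t(\cS)$ be the smallest number of $t$-intersecting families with union $\cS$, and let $\nu_t(\cS)$ be the largest number of elements of $\cS$, no two of which have a $t$-space in common. The exponent for this problem depends only on $k-t$.

\begin{theorem}
Let $0\leq t<k$. Every finite set $\cS$ of $k$-spaces in $\PG(n,K)$ satisfies
\[
\chi_t(\cS)\leq D_{k-t}\,\nu_t(\cS)^{(k-t+1)^2}.
\]
If $K$ is infinite, then the infimum of the exponents for which such a bound holds is $e_K(k-t)$.
\end{theorem}
\begin{proof}
We may suppose that $K$ is infinite. Choose a subspace $\Pi$ of codimension $t$ such that $\dim(\pi\cap\pi'\cap\Pi)=\max\{\dim(\pi\cap\pi')-t,-1\}$ for all $\pi,\pi'\in\cS$. The sections $\pi\cap\Pi$ form a set of $(k-t)$-spaces with $\chi=\chi_t(\cS)$ and $\nu=\nu_t(\cS)$, to which Theorem \ref{mainproj} applies. Conversely, joining all elements of a set of $(k-t)$-spaces with a $(t-1)$-space, disjoint from their span, turns $\chi$ and $\nu$ into $\chi_t$ and $\nu_t$.
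\end{proof}

The Ramsey problem asks how small $\max\{\alpha(\cS),\nu(\cS)\}$ can be when $|\cS|=N$. For projective $k$-spaces, the general theorem of Sudakov and Tomon on algebraic graphs \cite[Theorem 1.1]{ST} gives a lower bound of order $N^{c/k^3}$. We find that the correct exponent, over all fields, has order $1/k^2$.

\begin{theorem}
Every set $\cS$ of $N$ $k$-spaces in $\PG(n,K)$ satisfies
\[
\max\{\alpha(\cS),\nu(\cS)\}\geq(N/D_k)^{1/((k+1)^2+1)}.
\]
For $k\geq107$ and $m=\lfloor(k+1)/12\rfloor$, there are arbitrarily large sets of $k$-spaces in finite projective spaces with $\alpha=O(1)$ and $\nu=O(N^{1/m^2}\ln N)$.
\end{theorem}
\begin{proof}
The first statement follows from $N\leq\alpha(\cS)\chi(\cS)$ and Theorem \ref{mainproj}. For the second, take the sets of Lemma \ref{lemex1}, and raise their dimension to $k$ as in the proof of Theorem \ref{mainproj}.
\end{proof}

\begin{remark}
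In the same way, Theorem \ref{mainaff} gives $\max\{\alpha,\nu\}\geq(N/2)^{1/3}$ for $N$ affine lines over any field. For real lines, a bound of this order was proved by Cardinal, Payne and Solomon \cite{CPS}, using the incidence theorem of Guth and Katz.
\end{remark}

\appendix
\section{Appendix}

We prove that two sets of $a\times a$ matrices over $\F_q$, of density at least $q^{-a^2/36}$, have many singular differences. For sets whose densities have product at least $q^{-3+\varepsilon}$, an asymptotic formula is given in \cite[Section 3]{Ferguson}. We use restrictions of spaces of linear maps, as in the work of Ellis, Kindler and Lifshitz \cite{EllisKL}. Lemma \ref{tail} is related to the hypercontractive inequality of Evra, Kindler and Lifshitz \cite{EvraKL}; we give a direct proof for the case that we need. The greedy decomposition in Lemma \ref{singular} is of the kind used in the spread approximations of Kupavskii and Zakharov \cite{KZ}.

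In this appendix, dimensions are vector space dimensions over $\F_q$, and they are at most $6m$. We suppose that $q$ is large in terms of $m$, and implied constants depend only on $m$. We write $[j]=(q^j-1)/(q-1)$, so that $q^{j-1}\leq[j]\leq2q^{j-1}$ for $j\geq1$.

For subspaces $S\subseteq V$ and $T\subseteq W$, let
\[
H(S,T)=\{Y\in\Hom(V,W)\mid YS=0,\ YV\subseteq T\}.
\]
A coset of $H(S,T)$ is called a \emph{restriction of order} $\dim S+\codim T$. Let $f$ be a real function on $\Hom(V,W)$. For non-zero $v\in V$ and $\xi\in W^*$, let $f_v(X)$ and $f^\xi(X)$ be the averages of $f$ over $\{Y\mid Yv=Xv\}$ and $\{Y\mid\xi Y=\xi X\}$, respectively. These sets are the restrictions of order one through $X$. Sums over $\langle v\rangle$ or $\langle\xi\rangle$ run over the subspaces of dimension one.

\begin{lemma}\label{tail}
Let $\dim V=d\geq2m+3$ and $\dim W=b\in\{d,d+1\}$. Let $f\geq0$ be a function on $\Hom(V,W)$ with average $\mu$, whose average over every restriction of order one is at most $q^m$. Put
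\[
h(X)=\sum_{\langle v\rangle\subseteq V}\bigl(f_v(X)-\mu\bigr).
\]
Then the proportion of maps $X$ with $|h(X)|\geq[d]/2$ is $O\Bigl(q^{-\binom{d-2m-1}{2}}\Bigr)$.
\end{lemma}
\begin{proof}
Note that $|f_v-\mu|\leq q^m$ and $|f^\xi-\mu|\leq q^m$. We first show that
\begin{align}\label{dual}
h(X)=\sum_{\langle\xi\rangle\subseteq W^*}\bigl(f^\xi(X)-\mu\bigr).
\end{align}
Let $Y$ be uniformly random, and let $\rho$ be the rank of $X-Y$. Then $\sum_{\langle v\rangle}f_v(X)=\E\bigl(f(Y)q^b[d-\rho]\bigr)$ and $\sum_{\langle\xi\rangle}f^\xi(X)=\E\bigl(f(Y)q^d[b-\rho]\bigr)$. Since $q^b[d-\rho]-q^d[b-\rho]=[d]-[b]$ for all $\rho$, equation (\ref{dual}) follows.

Now choose $X$ and a complete flag $V_0\subset V_1\subset\dots\subset V_d=V$ independently and uniformly at random. Let $h_j$ be the sum of $f_v(X)-\mu$ over all $\langle v\rangle\subseteq V_j$, and let $\Delta_j=h_j-h_{j-1}$. Let $A_j$ be the event that $|\Delta_j|\geq q^{j-1}/4$, and let $A$ be the intersection of $A_{2m+3},\dots,A_d$. We estimate the probability of $A$ in two ways.

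For an upper bound, we condition on $V_0,\dots,V_{j-1}$ and on the values of $X$ on $V_{j-1}$. This determines the events $A_i$ with $i<j$. The maps $\xi X$, for distinct $\langle\xi\rangle$, are still pairwise independent. So (\ref{dual}) gives $\Var h(X)\leq[b]q^{2m}$. For each of the $[d-j+1]$ subspaces $U\supset V_{j-1}$ of dimension $j$, let $\Delta(U)$ be the sum of $f_v(X)-\mu$ over the $\langle v\rangle$ that lie in $U$ but not in $V_{j-1}$. For these $v$, the vector $Xv$ is uniformly distributed, so $\Delta(U)$ has mean zero. The variables $\Delta(U)$ are pairwise independent, and their sum differs from $h(X)$ by a constant. Hence, $\sum_U\E\,\Delta(U)^2=\Var h(X)$. Since $V_j$ is a uniformly random $U$, we find that
\[
\E\,\Delta_j^2\leq\frac{[b]q^{2m}}{[d-j+1]}\leq2q^{2m+j}.
\]
So the conditional probability of $A_j$ is at most $32q^{2m+2-j}$. Multiplying over $j$ gives
\begin{align}\label{upperA}
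\Pr(A)\leq32^d\,q^{-\binom{d-2m-1}{2}}.
\end{align}

For a lower bound, we fix $X$ with $|h(X)|\geq[d]/2$, and let only the flag be random. A given $\langle v\rangle$ lies in $V_j$ with probability $p_1=[j]/[d]$, and two given distinct ones lie in $V_j$ with probability $p_2=p_1([j]-1)/([d]-1)\leq p_1^2$. Hence, $\E\,h_j=p_1h(X)$ and
\[
\Var h_j=(p_1-p_2)\sum_{\langle v\rangle}\bigl(f_v(X)-\mu\bigr)^2+(p_2-p_1^2)h(X)^2\leq[j]q^{2m}.
\]
It follows that $|\E\,\Delta_j|=q^{j-1}|h(X)|/[d]\geq q^{j-1}/2$, and that $\Var\Delta_j\leq4[j]q^{2m}\leq8q^{2m+j-1}$. By Chebyshev's inequality, $A_j$ fails with probability at most $128q^{2m+1-j}$. The sum of these numbers over $j\geq2m+3$ is at most $256q^{-2}\leq1/2$. So $A$ has conditional probability at least $1/2$ for every such $X$. The proportion of these $X$ is therefore at most $2\Pr(A)$, and the lemma follows from (\ref{upperA}).
\end{proof}

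\begin{lemma}\label{spread}
Let $m\geq9$ and $\dim V=\dim W=b\geq4m$. Let $Y$ be a random element of $\Hom(V,W)$ with $\Pr(Y\in Z)\leq q^m|Z|/q^{b^2}$ for every restriction $Z$ of order at most two. Then, for all maps $X$ apart from a proportion $O(q^{-m^2-4})$, the map $X-Y$ is singular with probability at least $1/(3q)$.
\end{lemma}
\begin{proof}
Let $f(X)=q^{b^2}\Pr(Y=X)$, which has average $1$. By Lemma \ref{tail}, we have
\begin{align}\label{first}
\tfrac12[b]\leq\sum_{\langle v\rangle}f_v(X)\leq\tfrac32[b],
\end{align}
apart from a proportion $O\bigl(q^{-\binom{b-2m-1}{2}}\bigr)$ of the maps $X$.

For each $\langle v\rangle$, fix a complement $V_v$ of $\langle v\rangle$ in $V$. For $x\in W$, we identify the set of maps that send $v$ to $x$ with $\Hom(V_v,W)$. Its restrictions of order one are restrictions of order two of $\Hom(V,W)$. So Lemma \ref{tail}, with $d=b-1$, applies to $f$ on each of these sets. Write $f_{v,w}(X)$ for the average of $f$ over the maps that agree with $X$ on $\langle v,w\rangle$. We find that
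\begin{align}\label{second}
\sum_{\langle w\rangle\subseteq V_v}f_{v,w}(X)\leq[b-1]\bigl(f_v(X)+\tfrac12\bigr),
\end{align}
apart from a proportion $O\bigl(q^{-\binom{b-2m-2}{2}}\bigr)$ of the maps $X$. There are at most $2q^{b-1}$ choices for $\langle v\rangle$. The number $\binom{b-2m-2}{2}-(b-1)$ increases with $b$ for $b\geq4m$, and for $b=4m$ it equals $2m^2-9m+4\geq m^2+4$. Hence, apart from a proportion $O(q^{-m^2-4})$, every $X$ satisfies (\ref{first}), and (\ref{second}) for all $\langle v\rangle$.

Fix such an $X$. Let $N_1$ be the number of $\langle v\rangle$ in $\ker(X-Y)$. Let $N_2$ be the number of pairs $(\langle v\rangle,\langle w\rangle)$ in this kernel with $w\in V_v$. If the kernel has dimension one, then $N_1-N_2=1$, and otherwise $N_1-N_2\leq0$. From (\ref{first}) and (\ref{second}), we have
\begin{align*}
\E\,N_1&=q^{-b}\sum_{\langle v\rangle}f_v(X)\geq\frac{1}{2q},\\
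\E\,N_2&=q^{-2b}\sum_{\langle v\rangle}\sum_{\langle w\rangle\subseteq V_v}f_{v,w}(X)\leq2[b][b-1]q^{-2b}\leq\frac{8}{q^3}.
\end{align*}
So $X-Y$ is singular with probability at least $1/(2q)-8/q^3\geq1/(3q)$.
\end{proof}

\begin{lemma}\label{singular}
Let $m\geq9$ and $a=6m$, and let $\cB$ be a set of at least $q^{a^2-m^2}$ matrices of size $a\times a$ over $\F_q$. Then, with fewer than $q^{a^2-m^2}$ exceptions, every $a\times a$ matrix $X$ over $\F_q$ satisfies
\[
\bigl|\{Y\in\cB\mid\det(X-Y)=0\}\bigr|\geq\frac{|\cB|}{12q}.
\]
\end{lemma}
\begin{proof}
Let $V=W=\F_q^a$. We start by removing disjoint \emph{pieces} from $\cB$, until less than half of $\cB$ remains. Let $\cB'$ be the current remainder. Choose a restriction $Z$, of order $r$ say, for which $q^{-mr/2}|\cB'\cap Z|/|Z|$ is maximal, and take $\mathcal{P}=\cB'\cap Z$ as the next piece. Comparison with the restriction of order zero gives $q^{-mr/2}\geq q^{-m^2}/2$, and so $r\leq2m$. Let $Y$ be a uniformly random element of $\mathcal{P}$. By maximality,
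\begin{align}\label{piece}
\Pr(Y\in Z')\leq q^m\,\frac{|Z'|}{|Z|}\qquad\text{for every restriction $Z'\subseteq Z$ of order at most $r+2$.}
\end{align}

Call $X$ \emph{bad} for $\mathcal{P}$ if $X-Y$ is singular with probability less than $1/(3q)$. We claim that the proportion of bad $X$ is $O(q^{-m^2-4})$. Write $Z=Y_0+H$ with $H=H(S,T)$. It is sufficient to prove the claim within each coset $X_0+H$. For $X$ in this coset, we have $X-Y\in L_0+H$, where $L_0=X_0-Y_0$. If $L_0$ is not injective on $S$, or if $L_0V+T\neq W$, then all maps in $L_0+H$ are singular, and no $X$ in the coset is bad. So we suppose that neither is the case, and we put
\[
V'=S+L_0^{-1}(T),\qquad W'=L_0S+T,\qquad\overline{V}=V'/S,\qquad\overline{W}=W'/L_0S.
\]
Every $L\in L_0+H$ maps $S$ bijectively onto $L_0S$, and maps $V'$ into $W'$. The induced map $V/V'\to W/W'$ is the same for all these $L$. It is bijective, since $L_0V+T=W$ and $L_0^{-1}(W')=V'$. Hence, $\overline{V}$ and $\overline{W}$ have the same dimension $b$, and $L$ is singular if and only if the induced map $\overline{L}\colon\overline{V}\to\overline{W}$ is singular. Moreover, $b\geq a-\codim T-\dim S=a-r\geq4m$.

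Passing to induced maps also defines a linear map $\varphi\colon H\to\Hom(\overline{V},\overline{W})$. It is surjective, since $\overline{V}$ is a subspace of $V/S$ and $\overline{W}$ is a quotient of $T$. The map induced by $X-Y$ is $\overline{X}-\overline{Y}$, where
\[
\overline{X}=\overline{L_0}+\varphi(X-X_0)\qquad\text{and}\qquad\overline{Y}=\varphi(Y-Y_0).
\]
If $X$ is uniformly distributed on $X_0+H$, then $\overline{X}$ is uniformly distributed on $\Hom(\overline{V},\overline{W})$.

Consider a restriction $\overline{Z}$ of order at most two of $\Hom(\overline{V},\overline{W})$, say a coset of $H(\overline{S},\overline{T})$. Let $S_1\subseteq V'$ and $T_1\subseteq T$ be the preimages of $\overline{S}$ and $\overline{T}$. Then $\dim S_1+\codim T_1\leq r+2$, and $H(S_1,T_1)$ is a subspace of $H$ that $\varphi$ maps into $H(\overline{S},\overline{T})$. So $Y_0+\varphi^{-1}(\overline{Z})$ is a disjoint union of restrictions of order at most $r+2$, and it contains a proportion $|\overline{Z}|/q^{b^2}$ of $Z$. By (\ref{piece}), the random map $\overline{Y}$ satisfies the condition of Lemma \ref{spread}. This proves the claim.

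The pieces together contain at least $|\cB|/2$ matrices. By the claim and Markov's inequality, the matrices $X$ that are bad for pieces of total size at least $|\cB|/4$ form a proportion $O(q^{-m^2-4})$, which is less than $q^{-m^2}$. For every other $X$, the pieces for which $X$ is not bad contain at least $|\cB|/4$ matrices $Y$, and $X-Y$ is singular for a proportion of at least $1/(3q)$ of them.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AR} Alon N., R\"odl V., Sharp bounds for some multicolor Ramsey numbers. \textit{Combinatorica} 25: 125--141, 2005.

\bibitem{CPS} Cardinal J., Payne M.S., Solomon N., Ramsey-type theorems for lines in 3-space. \textit{Discrete Math. Theor. Comput. Sci.} 18(3), 2016.

\bibitem{Dhaeseleer} D'haeseleer J., Hilton-Milner results in projective and affine spaces. arXiv preprint, 2020.

\bibitem{EllisKL} Ellis D., Kindler G., Lifshitz N., An analogue of Bonami's lemma for functions on spaces of linear maps, and 2-2 games. \textit{Proceedings of STOC}, 2023.

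\bibitem{EKR} Erd\H{o}s P., Ko C., Rado R., Intersection theorems for systems of finite sets. \textit{Quart. J. Math. Oxford Ser. (2)} 12: 313--320, 1961.

\bibitem{EL} Erd\H{o}s P., Lov\'asz L., Problems and results on 3-chromatic hypergraphs and some related questions. In \textit{Infinite and finite sets}, 609--627. North-Holland, 1975.

\bibitem{EvraKL} Evra S., Kindler G., Lifshitz N., Polynomial Bogolyubov for special linear groups via tensor rank. arXiv:2404.00641.

\bibitem{Ferguson} Ferguson R., Hoffman C., Luca F., Ostafe A., Shparlinski I., Some additive combinatorics problems in matrix rings. arXiv:0902.3482.

\bibitem{FW} Frankl P., Wilson R.M., The Erd\H{o}s-Ko-Rado theorem for vector spaces. \textit{J. Combin. Theory Ser. A} 43(2): 228--236, 1986.

\bibitem{Hartshorne} Hartshorne R., \textit{Algebraic geometry}. Springer-Verlag, 1977.

\bibitem{KW} Kleitman D.J., Winston K.J., On the number of graphs without 4-cycles. \textit{Discrete Math.} 41: 167--172, 1982.

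\bibitem{Kollar} Koll\'ar J., Szemer\'edi--Trotter-type theorems in dimension 3. \textit{Adv. Math.} 271: 30--61, 2015.

\bibitem{KZ} Kupavskii A., Zakharov D., Spread approximations for forbidden intersections problems. \textit{Adv. Math.} 445, 2024.

\bibitem{Lovasz} Lov\'asz L., Flats in matroids and geometric graphs. In \textit{Combinatorial surveys}, 45--86. Academic Press, 1977.

\bibitem{MV} Mubayi D., Verstraete J., A note on pseudorandom Ramsey graphs. \textit{J. Eur. Math. Soc.} 26: 153--161, 2024.

\bibitem{PTT} Pach J., Tardos G., T\'oth G., Disjointness graphs of segments in the space. \textit{Combin. Probab. Comput.} 30, 2021. arXiv:1704.01892.

\bibitem{ST} Sudakov B., Tomon I., Ramsey properties of algebraic graphs and hypergraphs. arXiv:2103.05618.

\bibitem{Tomon} Tomon I., Coloring lines and Delaunay graphs with respect to boxes. arXiv:2301.10129.

\end{thebibliography}
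\end{document}
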